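\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\cbar{\overline{\CC}}
\def\smm{\setminus}
\def\tei{\mathrm{Teich}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{A short proof of McMullen's condition \\ for CTP polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Cui and Wang: a non-trivial marked polynomial with constant Thurston pullback mapping satisfies McMullen's condition as soon as one marked point lies over a regular value. The proof uses cross-ratios of inverse branches and the fact that a holomorphic function on a compact Riemann surface is constant.
\end{abstract}

\section{Introduction}
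Thurston's characterization of post-critically finite rational maps rests on a holomorphic map between Teichm\"uller spaces, now known as the {\it Thurston pullback mapping} \cite{DH}. This mapping can be constant, in which case the marked rational map is called a CTP map. The first examples are due to McMullen and are obtained by composition \cite{BEKP}. Saenz found examples of a different kind \cite{Sae1}. See \cite{BEKP,KPS} for a criterion in terms of curves, and \cite{Fi,Pi,Sae2} for further results and questions.

Cui and Wang \cite{CW} proved that McMullen's construction accounts for all non-trivial CTP polynomials having a marked point over a regular value. Their proof starts from the criterion by curves. It treats Belyi polynomials by following the monodromy action on the edges of a tree, and reduces the general case to this one by a pinching surgery.

In this paper, we prove the same theorem directly from the definition, without curves, trees or surgery. When a regular marked value moves, the marked points above it follow inverse branches of the polynomial, and all cross-ratios of marked points stay constant. At infinity the branches differ asymptotically by roots of unity. A constant cross-ratio of three branches and a fixed point determines these roots of unity. Hence a linear combination of two branches has no poles, and the polynomial has a rotational symmetry. The case of four branches reduces to that of three, because four points of a circle have a real cross-ratio while three points of a circle are never collinear.

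Several ingredients have been used before. Limits of constant cross-ratios appear in \cite[Lemma 3.7 and \S4.3]{CW}, and the passage from a rotational symmetry to a power factor appears in \cite[Lemmas 3.7 and 5.5]{CW}. The two easy cases of Lemma \ref{four} below correspond to \cite[Corollary 1.2]{Fi} and \cite[Lemma 3.7]{CW}. Closest to our method is an argument in \cite[\S3.2]{Pi}, where a quartic map is shown to be CTP by computing the limit shape of colliding preimages and noting that a bounded holomorphic function is constant. Here such reasoning serves as an obstruction. Comparing the inverse branches of a polynomial at infinity is a classical device, see \cite{R} and \cite[\S4.2]{Pa}.

In \S2, we fix the terminology and state the theorem. Three elementary lemmas are collected in \S3, and the proof is given in \S4.

\section{Main result}
We use the terminology of \cite{CW}. Write $\cbar$ for the Riemann sphere and $V_f$ for the set of critical values of a rational map $f$. A {\bf marked rational map} $f:(\cbar,A)\to(\cbar,B)$ consists of a rational map of degree at least two and finite sets $A,B$, each with at least three points, such that $f(A)\cup V_f\subset B$.

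The {\bf Teichm\"uller space} $\tei(\cbar,A)$ consists of the classes $[\psi]$ of orientation preserving homeomorphisms of $\cbar$, where $[\psi]=[\psi']$ if $\psi'$ is isotopic rel $A$ to $M\circ\psi$ for some M\"obius map $M$. The {\bf Thurston pullback mapping}
$$
\sigma_{f,A,B}:\tei(\cbar,B)\to\tei(\cbar,A)
$$
sends $[\phi]$ to $[\psi]$, where $\psi$ is chosen so that $\phi\circ f\circ\psi^{-1}$ is rational.

\begin{definition}
We say that $f:(\cbar,A)\to(\cbar,B)$ is a {\bf CTP} map if $\sigma_{f,A,B}$ is constant.
\end{definition}

The marked map is {\bf non-trivial} if $\#A\ge 4$. It is {\bf regular or mixing} if $f(a)\notin V_f$ for at least one point $a\in A$. It satisfies {\bf McMullen's condition} if $f=g\circ s$ for rational maps $g$ and $s$, where $s$ is a {\bf Belyi map} (that is, $\deg s\ge2$ and $\#V_s\le3$) and $\#(s(A)\cup V_s)=3$. The following is \cite[Theorem 2.1]{CW}, with the factor $s$ made explicit.

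\begin{theorem}\label{main}
Every non-trivial regular or mixing CTP polynomial $f:(\cbar,A)\to(\cbar,B)$ satisfies McMullen's condition. One can take $s(z)=(z-c)^d$ for some $c\in\CC$ and $d\ge2$.
\end{theorem}

\section{Basic properties}
From now on, $f$ is a polynomial of degree $n\ge2$ and $b\in\CC\smm V_f$. A {\bf branch} is one of the $n$ holomorphic solutions $x(t)$ of $f(x(t))=t$ near $b$.

\subsection{Cross-ratios}
The cross-ratio of four distinct points of $\cbar$ is
$$
[z_1,z_2,z_3,z_4]=\frac{z_1-z_3}{z_2-z_3}\cdot\frac{z_2-z_4}{z_1-z_4}\in\CC\smm\{0,1\}.
$$
It is invariant under M\"obius maps and injective in each variable. Reordering the points changes it by a M\"obius map that depends only on the permutation.

\begin{lemma}\label{circle}
Let $u_1,u_2,u_3$ be distinct points of the unit circle, and put $\omega=[u_1,u_2,u_3,\infty]$. Then
$$
[u_1,u_2,u_3,0]=\overline{\omega}=\omega\,u_2/u_1.
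$$
In particular, $\omega\notin\RR$. If $u_4$ is a fourth point of the unit circle, then $[u_1,u_2,u_3,u_4]\in\RR$.
\end{lemma}

\begin{proof}
By definition, $[u_1,u_2,u_3,0]=\omega\,u_2/u_1$. The rest follows because $z\mapsto1/\bar z$ conjugates cross-ratios, fixes every $u_j$, and exchanges $0$ and $\infty$.
\end{proof}

\subsection{Moving a marked value}
Let $f:(\cbar,A)\to(\cbar,B)$ be a CTP polynomial with $b\in B$. For $a\in A$, let $x_a$ be the branch with $x_a(b)=a$ if $f(a)=b$, and the constant function $a$ otherwise. The next lemma is our only use of the CTP property.

\begin{lemma}\label{move}
For distinct $a_1,a_2,a_3,a_4\in A$, the function $[x_{a_1},x_{a_2},x_{a_3},x_{a_4}]$ is constant near $b$.
\end{lemma}

\begin{proof}
Take a round disk $D$ centered at $b$ with $\overline D\cap B=\{b\}$. Given $t\in D$, choose a homeomorphism $\phi$ of $\cbar$ which is the identity outside $D$ and sends $b$ to $t$. Define a homeomorphism $\psi$ to be $(f|_U)^{-1}\circ\phi\circ f$ on each component $U$ of $f^{-1}(D)$, and the identity elsewhere. Then $\phi\circ f=f\circ\psi$, so
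$$
[\psi]=\sigma_{f,A,B}([\phi])=\sigma_{f,A,B}([\mathrm{id}])=[\mathrm{id}].
$$
Hence $\psi$ agrees on $A$ with a M\"obius map. Since $\psi(a)=x_a(t)$ for all $a\in A$, the cross-ratio at $t$ equals $[a_1,a_2,a_3,a_4]$.
\end{proof}

\subsection{Collision of branches}
The branches are algebraic functions of $t$. We regard them as non-constant meromorphic functions on one compact connected Riemann surface $X$, that of the splitting field of $f(z)-t$ over $\CC(t)$ (see \cite[\S8]{Fo}). By the identity theorem, an algebraic relation among branches which holds near $b$ holds on all of $X$. In particular, $f\circ x=f\circ y$ on $X$ for any two branches $x,y$. Since $f^{-1}(\infty)=\{\infty\}$, all branches have the same non-empty set of poles. We call these points the {\bf poles} of $X$.

\begin{lemma}\label{collision}
Suppose that distinct branches $x_1,\dots,x_k$ take the same value $c\in\cbar$ at $p\in X$. Then there are distinct roots of unity $u_1=1,u_2,\dots,u_k$ such that, near $p$,
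$$
\begin{array}{ll}
x_j-c=u_j(x_1-c)+O\big((x_1-c)^2\big) & \text{if }c\neq\infty,\\[2pt]
x_j=u_jx_1+O(1) & \text{if }c=\infty.
\end{array}
$$
Consequently, if $k\ge3$, the value of $[x_1,x_2,x_3,\infty]$ at $p$ lies in $\CC\smm\RR$.
\end{lemma}

\begin{proof}
There are a conformal map $h$ near $c$ and an integer $m\ge1$ such that $f=f(c)+h^m$ and $h(c)=0$ if $c\neq\infty$, while $f=h^m$ and $h(\infty)=\infty$ if $c=\infty$. Then $(h\circ x_j)^m=(h\circ x_1)^m$ near $p$, so $h\circ x_j=u_j\cdot(h\circ x_1)$ for a root of unity $u_j$. The $u_j$ are distinct because the branches are. Expanding $h^{-1}(u_jh(z))$ at $z=c$ gives the two formulas. In either case, $(x_1-x_3)/(x_2-x_3)$ tends at $p$ to $[u_1,u_2,u_3,\infty]$, which lies in $\CC\smm\RR$ by Lemma \ref{circle}.
\end{proof}

\section{CTP polynomials}
Precomposing $f$ with a translation, and moving $A$ accordingly, affects neither the hypothesis nor the conclusion of Theorem \ref{main}. So we assume in this section that $f$ has no term in $z^{n-1}$. Then for branches $x,y$ and constants $\zeta,\beta\in\CC$,
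\begin{equation}\label{affine}
y=\zeta x+\beta\quad\Longrightarrow\quad\beta=0\ \text{ and }\ f(\zeta z)\equiv f(z).
\end{equation}
Indeed, $f\circ y=f\circ x$ gives $f(\zeta z+\beta)\equiv f(z)$. Thus $\zeta\neq0$, and comparing the coefficients of $z^{n-1}$ gives $\beta=0$.

\subsection{Branches with constant cross-ratio}
\begin{lemma}\label{four}
Let $x_1,x_2,x_3,x_4$ be distinct functions, each a branch or a constant in $\cbar$, and not all constant. Suppose that $[x_1,x_2,x_3,x_4]$ is constant. Then every constant among them is $0$ or $\infty$, and any two branches among them have a constant ratio.
\end{lemma}

\begin{proof}
The hypothesis does not depend on the order, so we list the branches first. Let $\kappa\in\CC\smm\{0,1\}$ be the value of the cross-ratio.

\vskip 0.12cm
{\it Case 1. One branch}. This cannot occur, since the cross-ratio is injective in $x_1$.

\vskip 0.12cm
{\it Case 2. Two branches}. If the constants $x_3,x_4$ were both finite, the cross-ratio would tend to $1$ at a pole. So we may assume that $x_4=\infty$. Then $x_1=\kappa x_2+(1-\kappa)x_3$. By \eqref{affine}, $x_3=0$ and $x_1=\kappa x_2$.

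\vskip 0.12cm
{\it Case 3. Three branches}. Let $p$ be any pole, and write $x_j=u_jx_1+O(1)$ near $p$ as in Lemma \ref{collision}. Dividing the four entries of the cross-ratio by $x_1$ and passing to the limit at $p$, we find
$$
\kappa=[1,u_2,u_3,\infty]\ \text{ if }x_4=\infty,\qquad \kappa=[1,u_2,u_3,0]\ \text{ if }x_4\neq\infty.
$$
By Lemma \ref{circle}, $u_2=\overline\kappa/\kappa$ if $x_4=\infty$, and $u_2=\kappa/\overline\kappa$ otherwise. Thus $u_2$ does not depend on $p$. The function $x_2-u_2x_1$ is therefore bounded near every pole, so it is holomorphic on $X$ and hence constant. By \eqref{affine}, $x_2=u_2x_1$. Exchanging $x_2$ and $x_3$ gives $x_3=u_3x_1$. Now $\kappa=[1,u_2,u_3,x_4/x_1]$, so $x_4/x_1$ is constant. This forces $x_4\in\{0,\infty\}$.

\vskip 0.12cm
{\it Case 4. Four branches}. Passing to the limit at a pole in the same way, we get $\kappa=[u_1,u_2,u_3,u_4]$. Hence $\kappa$ is real by Lemma \ref{circle}. We claim that
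$$
R=[x_1,x_2,x_3,\infty]=\frac{x_1-x_3}{x_2-x_3}
$$
has no zero on $X$.

Suppose that $R(p)=0$. By Lemma \ref{collision}, the values $x_1(p),x_2(p),x_3(p)$ are not all equal. So $p$ is not a pole, and $x_1(p)=x_3(p)\neq x_2(p)$. Since $R\cdot(x_2-x_4)/(x_1-x_4)=\kappa\neq0$, we also have $x_4(p)=x_1(p)$. Write
$$
\kappa=\frac{x_3-x_1}{x_4-x_1}\cdot\frac{x_2-x_4}{x_2-x_3}.
$$
At $p$ the second factor equals $1$. The first factor is $[x_3,x_4,x_1,\infty]$, whose value at $p$ is not real by Lemma \ref{collision}. This contradicts $\kappa\in\RR$ and proves the claim.

Thus $1/R$ is holomorphic on $X$, and $R$ is constant. Case 3, applied to $x_1,x_2,x_3,\infty$, shows that $x_2/x_1$ and $x_3/x_1$ are constant. By symmetry, so is $x_4/x_1$.
\end{proof}

\subsection{Power factor}
\noindent
{\it Proof of Theorem \ref{main}}. Let $d$ be the greatest common divisor of the exponents occurring in $f$, and set $s(z)=z^d$. Then $f=g\circ s$ for a polynomial $g$, and $f(\zeta z)\equiv f(z)$ implies $\zeta^d=1$.

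Choose $a\in A$ with $b:=f(a)\notin V_f$, so that $x_a$ is a branch. Let $a'$ be any other point of $A$. Since $\#A\ge4$, we can complete $a,a'$ to four distinct points of $A$. By Lemmas \ref{move} and \ref{four}, either $a'\in\{0,\infty\}$, or $x_{a'}$ is a branch and $x_{a'}=\zeta x_a$ for a constant $\zeta$. In the second case $a'=\zeta a$, and $\zeta^d=1$ by \eqref{affine}. Therefore
$$
A\subset\{0,\infty\}\cup\{\zeta a:\ \zeta^d=1\}.
$$
As $\#A\ge4$, it follows that $d\ge2$ and $a\neq0$. So $s$ is a Belyi map with $V_s=\{0,\infty\}$, and $s(A)\cup V_s=\{0,a^d,\infty\}$ has exactly three points. \qed

\vskip 0.24cm
\noindent
{\bf Remark}. The essential property of a polynomial here is that all its branches collide over $\infty$. For Saenz's map $z^3(2-z)/(2z-1)$, exactly three of the four branches collide over each critical value. Their cross-ratio is the non-real constant $e^{\pm\pi i/3}$, and McMullen's condition fails (see \cite[\S3.2]{Pi} and \cite[\S4.1]{CW}).

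\begin{thebibliography}{99}

\bibitem{BEKP} X. Buff, A. Epstein, S. Koch and K. Pilgrim, {\it On Thurston's pullback map}, in: Complex Dynamics, A K Peters, Wellesley, MA, 2009, 561--583.

\bibitem{CW} G. Cui and Y. Wang, {\it Rational maps with constant Thurston pullback mapping}, arXiv:2507.04215.

\bibitem{DH} A. Douady and J. H. Hubbard, {\it A proof of Thurston's topological characterization of rational functions}, Acta Math. 171 (1993), 263--297.

\bibitem{Fi} K. Filom, {\it On the rank of the Thurston pullback map}, arXiv:2202.00768.

\bibitem{Fo} O. Forster, {\it Lectures on Riemann Surfaces}, Graduate Texts in Mathematics 81, Springer, New York, 1981.

\bibitem{KPS} S. Koch, K. Pilgrim and N. Selinger, {\it Pullback invariants of Thurston maps}, Trans. Amer. Math. Soc. 368 (2016), 4621--4655.

\bibitem{Pa} F. Pakovich, {\it On polynomials orthogonal to all powers of a given polynomial on a segment}, arXiv:math/0408019.

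\bibitem{Pi} K. Pilgrim, {\it On the pullback relation on curves induced by a Thurston map}, arXiv:2102.12402.

\bibitem{R} J. F. Ritt, {\it Prime and composite polynomials}, Trans. Amer. Math. Soc. 23 (1922), 51--66.

\bibitem{Sae1} E. A. Saenz Maldonado, {\it On nearly Euclidean Thurston maps}, Ph.D. thesis, Virginia Tech, 2012.

\bibitem{Sae2} E. A. Saenz, {\it On NET maps: examples and nonexistence results}, Conform. Geom. Dyn. 23 (2019), 147--163.

\end{thebibliography}
\end{document}
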